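\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{qthm}{Theorem}
\renewcommand{\theqthm}{\Alph{qthm}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ldim}{\underline{\dim}_{B}}
\newcommand{\udim}{\overline{\dim}_{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Double normals of most convex bodies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivi\`ere, Rouyer, V\^\i lcu and Zamfirescu showed that the feet and the
lengths of the double normals of a typical convex body in $\R^{d+1}$ form
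Cantor sets of lower box-counting dimension $0$, and studied their packing
dimensions. We give a short elementary proof of their theorem, in which one
construction handles both sets for every $d\geq1$. The packing dimensions are
$d$ and $\min(1,d/2)$ respectively. For $d=2$ the second value improves their
lower bound $3/4$, which they conjectured to be exact.
\end{abstract}

\maketitle

\section{Introduction and results}

Fix $d\geq1$, put $\E=\R^{d+1}$, and denote by $\K$ the space of compact
convex subsets of $\E$ having interior points, with the Pompeiu--Hausdorff
metric. This is a Baire space, and a property holds for \emph{most} $K\in\K$
if it fails only on a countable union of nowhere dense sets. An (oriented)
\emph{double normal} of $K$ is a pair $(x,y)$ of distinct points of $K$, its
\emph{feet}, such that
\begin{equation}\label{eq:dn}
\ip{y}{x-y}\leq\ip{p}{x-y}\leq\ip{x}{x-y}
\end{equation}
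for all $p\in K$. Let $\N(K)\subset\E^2$ be the set of these pairs. Writing
$\pi(x,y)=x$ and $\ell(x,y)=\|x-y\|$, we obtain the set of feet
$\F(K)=\pi(\N(K))$ and the set of lengths $\Le(K)=\ell(\N(K))$.

N.~H.~Kuiper \cite{Kui} studied double normals as critical points. He proved
that every body has at least $d+1$ non-oriented ones, that $\Le(K)$ is a null
set if $d\leq2$, and that it can be a non-degenerate interval if $d\geq3$.
For polytopes, J.~P.~Moreno and A.~Seeger \cite{MS} showed that $\Le(K)$ is
finite. The typical case was described by A.~Rivi\`ere, J.~Rouyer,
C.~V\^\i lcu and T.~Zamfirescu.

\begin{qthm}[{\cite[Theorems 1--5 and Corollary 3]{RRVZ}}]\label{thm:A}
For most $K\in\K$, the sets $\N(K)$, $\F(K)$ and $\Le(K)$ are Cantor sets of
lower box-counting dimension $0$, and a double normal is determined up to
orientation by its length. The packing dimension of $\F(K)$ is $d$. That of
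$\Le(K)$ is $1/2$ for $d=1$, at least $3/4$ for $d=2$, and $1$ for $d\geq3$.
\end{qthm}

The only earlier proof known to us is the original one. It has separate
category arguments for total disconnectedness, perfectness, injectivity and
the dimensions. Its lower bounds for the packing dimensions need four
constructions: one for the feet and three for the lengths. The one for $d=2$
involves delicate trigonometric estimates, and the one for $d\geq3$ relies on
Kuiper's example.

We prove here the whole of Theorem~\ref{thm:A}, with the more precise
conclusion
\[
\dim_P\N(K)=\dim_P\F(K)=d,\qquad \dim_P\Le(K)=\min(1,d/2).
\]
Two category arguments suffice. The first gives the lower dimension and the
injectivity together (Theorem~\ref{thm:lower} in Section~\ref{sec:lower}).
The second gives all the packing dimensions from one explicit finite set
(Theorem~\ref{thm:packing} in Section~\ref{sec:packing}). The Cantor property
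is a consequence of these two results (Theorem~\ref{thm:cantor} in
Section~\ref{sec:cantor}). Only textbook facts are used without proof. The
results of \cite{RRVZ} on curvature are not discussed.

Several ideas are taken from \cite{RRVZ}: combining semicontinuity with
approximation by polytopes, creating stable maxima of the length by adding
pairs of opposite vertices, and reaching the packing dimension through local
box dimensions. The savings come mainly from Lemmas~\ref{lem:poly},
\ref{lem:digits} and~\ref{lem:insert}, and from deducing the topology from
the dimensions. Lemma~\ref{lem:digits} is a finite variant of the Cantor set
constructions of functions with many critical values, which go back to
H.~Whitney \cite{Wh}. The exponent $d/2$ is the one in Y.~Yomdin's
quantitative Sard theorem \cite{Yo} for $\mathcal C^2$ functions of $d$
variables.

\section{Preliminaries}

For a non-empty bounded subset $A$ of a Euclidean space, let $P_\delta(A)$ be
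the largest number of points of $A$ with mutual distances greater than
$\delta$. The \emph{lower} and \emph{upper box-counting dimensions} $\ldim A$
and $\udim A$ are the lower and upper limits of
$\ln P_\delta(A)/\ln(1/\delta)$ as $\delta\to0$. Lipschitz maps do not
increase them, and taking closures does not change them. The \emph{packing
dimension} $\dim_PA$ is the infimum of $\sup_i\udim A_i$ over all countable
decompositions $A=\bigcup_iA_i$; see \cite[Chapter 3]{Fa}.

\begin{lem}\label{lem:usc}
The set $\N(K)$ is non-empty and compact. An open set containing $\N(K)$ also
contains $\N(K')$ for all $K'$ near $K$.
\end{lem}

\begin{proof}
A longest chord satisfies \eqref{eq:dn}. Let $K_j\to K$ and $b_j\in\N(K_j)$.
For large $j$ the bodies $K_j$ contain a common ball, so $\ell(b_j)$ is
bounded away from $0$. As \eqref{eq:dn} passes to the limit, a subsequence of
$(b_j)$ converges to an element of $\N(K)$. This gives the other two
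assertions.
\end{proof}

Let $\M(K)$ be the set of \emph{maximizing} double normals, those at which
the restriction of $\ell$ to $\partial K\times\partial K$ has a local
maximum. Call a double normal $(x,y)$ \emph{sharp} if
$K=\conv(C\cup\{x,y\})$ for some compact set $C$ on which both inequalities
\eqref{eq:dn} are strict. The next lemma takes the place of
\cite[Lemma 5]{RRVZ}.

\begin{lem}\label{lem:stable}
If $O\subset\E^2$ is a neighbourhood of a sharp double normal $(x,y)$ of $K$,
then $\M(K')$ meets $O$ for all $K'$ near $K$.
\end{lem}

\begin{proof}
Choose a closed cap $\Gamma$ of the unit sphere, centred at
$u_0=(x-y)/\|x-y\|$, such that $\ip yu<\ip pu<\ip xu$ for all $p\in C$ and
$u\in\Gamma$. Then $\Phi(p,q,u)=\ip{p-q}{u}$ attains its maximum on
$K\times K\times\Gamma$ only at $(x,y,u_0)$.

Let $K_j\to K$, and let $(x_j,y_j,u_j)$ maximize $\Phi$ on
$K_j\times K_j\times\Gamma$. Every limit point of these triples maximizes
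$\Phi$ on $K\times K\times\Gamma$, so they converge to $(x,y,u_0)$. For large
$j$, therefore, $(x_j,y_j)\in O$ and $u_j$ is interior to $\Gamma$.
Maximality in $u$ shows that $x_j-y_j$ is a positive multiple of $u_j$, and
maximality in $p$ and $q$ then gives \eqref{eq:dn}. Finally, any nearby chord
of $K_j$ has its direction in $\Gamma$, so its length is at most
$\Phi(x_j,y_j,u_j)=\ell(x_j,y_j)$.
\end{proof}

\section{Lower dimension}\label{sec:lower}

\begin{thm}\label{thm:lower}
For most $K\in\K$, the sets $\N(K)$, $\F(K)$ and $\Le(K)$ have lower
box-counting dimension $0$, and double normals of equal length coincide up to
orientation.
\end{thm}

We first treat polytopes. The point is that a double normal can be recovered
by differentiating its length with respect to the vertices.

\begin{lem}\label{lem:poly}
The polytopes having finitely many non-oriented double normals, all of
different lengths, are dense in $\K$.
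\end{lem}

\begin{proof}
For $v=(v_1,\dots,v_m)\in\E^m$ and non-empty $I,J\subset\{1,\dots,m\}$, let
$D_{IJ}(v)$ be the squared distance between the affine hulls of
$\{v_i\}_{i\in I}$ and $\{v_j\}_{j\in J}$. This function is rational on a
dense open set. Indeed, fix $i_0\in I$ and $j_0\in J$. Among the vectors
$v_i-v_{i_0}$ $(i\in I)$ and $v_j-v_{j_0}$ $(j\in J)$, choose a maximal family
$W$ whose Gram determinant $G(W)$ is not the zero polynomial in $v$, with
$G(\emptyset)=1$. Then $D_{IJ}=G(W,v_{i_0}-v_{j_0})/G(W)$ wherever
$G(W)\neq0$.

Two different rational functions differ on a dense open set. Hence there is a
dense open set $\Omega\subset\E^m$ on which all the $D_{IJ}$ are smooth, and
any two of them agree either everywhere or nowhere. The bodies
$P=\conv\{v_1,\dots,v_m\}$, with $m$ arbitrary and $v\in\Omega$, are dense in
$\K$.

Let $(x,y)\in\N(P)$. Write $x=\sum\alpha_iv_i$ and $y=\sum\beta_iv_i$ as
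convex combinations, and let $I$ and $J$ be the supports of $\alpha$ and
$\beta$. The points indexed by $I$ and by $J$ lie in the hyperplanes
orthogonal to $x-y$ through $x$ and through $y$ respectively. So
$I\cap J=\emptyset$ and $D_{IJ}(v)=\|x-y\|^2$; in particular, $\Le(P)$ is
finite. Put $\gamma=\alpha-\beta\neq0$. We have
$D_{IJ}(w)\leq\|\sum\gamma_iw_i\|^2$ for all $w\in\E^m$, with equality at
$v$. The two sides thus have the same gradient at $v$:
\[
\nabla D_{IJ}(v)=\bigl(2\gamma_i(x-y)\bigr)_{1\leq i\leq m}.
\]

If $(x',y')\in\N(P)$ has the same length, then $D_{I'J'}=D_{IJ}$ on $\Omega$,
so $\gamma_i'(x'-y')=\gamma_i(x-y)$ for all $i$. Hence $x'-y'=\pm(x-y)$, and
after a change of orientation we may assume that the sign is $+$. Then
$\gamma'=\gamma$. Since $\alpha$ and $\beta$ are the positive and negative
parts of $\gamma$, we get $(x',y')=(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
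Let $\mathcal G_n$ be the set of bodies $K$ with the following property. For
some $\delta\in(0,1/n)$ there is a family of at most $\delta^{-1/n}$ open
subsets of $\E^2$, of diameter at most $\delta$ and with pairwise disjoint
images under $\ell$, whose union contains every double normal of $K$ in one
of its orientations.

By Lemma~\ref{lem:usc}, $\mathcal G_n$ is open. It contains the polytopes of
Lemma~\ref{lem:poly}, as one sees by taking balls of a sufficiently small
diameter $\delta$. So most bodies belong to every $\mathcal G_n$.

For such a body $K$ and each $n$, we have $P_\delta(\N(K))\leq2\delta^{-1/n}$
for some $\delta<1/n$. Hence $\N(K)$ and its Lipschitz images $\F(K)$ and
$\Le(K)$ have lower box-counting dimension $0$. Moreover, for each $n$, two
double normals of equal length can be oriented so as to lie within $1/n$ of
each other. They therefore coincide up to orientation.
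\end{proof}

\section{Packing dimensions}\label{sec:packing}

From now on, $k=\min(d,2)$.

\begin{thm}\label{thm:packing}
For most $K\in\K$,
\[
\dim_P\N(K)=\dim_P\F(K)=d,\qquad\dim_P\Le(K)=k/2.
\]
Every non-empty relatively open subset of one of these three sets has upper
box-counting dimension equal to the corresponding number.
\end{thm}

The proof comes after three lemmas. The first gives the upper bounds for all
bodies. It uses a quadratic estimate akin to \cite[Lemma 7]{RRVZ}, and
G.~J.~Minty's device for parametrizing monotone relations \cite{Mi}.

\begin{lem}\label{lem:upper}
For every $K\in\K$, we have $\udim\F(K)\leq\udim\N(K)\leq d$ and
$\udim\Le(K)\leq k/2$.
\end{lem}

\begin{proof}
Consider double normals $(x,y)$ and $(x',y')$, of lengths $\lambda$ and
$\lambda'$, and write $x-y=\lambda u$, $x'-y'=\lambda'u'$. The width of $K$
in direction $u'$ is $\lambda'$, so
$\lambda'\geq\ip{x-y}{u'}=\lambda(1-\frac12\|u-u'\|^2)$. By symmetry,
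\begin{equation}\label{eq:quad}
|\lambda-\lambda'|\leq c\,\|u-u'\|^2,\qquad c=\tfrac12\operatorname{diam}K.
\end{equation}
Thus $P_{c\delta^2}(\Le(K))\leq P_\delta(\mathbb S^d)=O(\delta^{-d})$, where
$\mathbb S^d$ is the unit sphere. As $\Le(K)\subset\R$, we obtain
$\udim\Le(K)\leq\min(1,d/2)=k/2$.

Next, \eqref{eq:dn} gives $\ip{x-x'}{u-u'}\geq0$, whence
\[
\|x-x'\|^2+\|u-u'\|^2\leq\|(x+u)-(x'+u')\|^2.
\]
Together with \eqref{eq:quad}, this shows that $(x,y)=(x,x-\lambda u)$ is a
Lipschitz function of $x+u$. That point lies on the boundary of the outer
parallel body of $K$ at distance $1$, a convex surface of box-counting
dimension $d$. So $\udim\N(K)\leq d$. Finally, $\F(K)$ is a Lipschitz image
of $\N(K)$.
\end{proof}

All the lower bounds come from the following finite set.

\begin{lem}\label{lem:digits}
For every $n\geq1$ there are a set $A\subset\{0,\dots,n2^n\}^d$ of $2^{dn}$
points and a function $f:A\to\{0,\dots,4^n-1\}$, taking $2^{kn}$ values, such
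that
\[
|f(p)-f(q)|<\|p-q\|^2\quad\text{for all distinct }p,q\in A.
\]
\end{lem}

\begin{proof}
Fix a map $\nu:\{0,1\}^d\to\{0,1,2,3\}$ taking $2^k$ values. To each word
$(a_0,\dots,a_{n-1})$ with letters in $\{0,1\}^d$, assign the point and the
value
\[
p=\sum_{j<n}(j+2)2^j a_j,\qquad f(p)=\sum_{j<n}4^j\nu(a_j).
\]
The identity $\sum_{j<r}(j+2)2^j=r2^r$ shows that $p\in\{0,\dots,n2^n\}^d$.
If $r$ is the largest index at which two words differ, then their points
differ in some coordinate by at least $(r+2)2^r-r2^r=2^{r+1}$, while their
values differ by less than $4^{r+1}$. So the $2^{dn}$ points are distinct,
$f$ is well defined, and the inequality holds. By uniqueness of expansions in
base $4$, $f$ takes $2^{kn}$ values.
\end{proof}

We now attach a small copy of this set to a given double normal. In the rest
of the section, $(\varphi,\sigma)$ stands for either $(\pi,d)$ or
$(\ell,k/2)$.

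\begin{lem}\label{lem:insert}
Let $U\subset\E^2$ be an open set meeting $\N(K)$, and let $s<\sigma$ and
$\varepsilon>0$. There are a body $K'$ within distance $\varepsilon$ of $K$,
a finite set $S\subset U$ of sharp double normals of $K'$, and
$\delta\in(0,\varepsilon)$ such that $P_\delta(\varphi(S))>\delta^{-s}$.
\end{lem}

\begin{proof}
Choose Cartesian coordinates in $\E=\R^d\times\R$ so that $U\cap\N(K)$
contains a pair $(x,-x)$ with $x=(0,\rho)$, $\rho>0$. Fix $e=(0,R)$ with
$\rho<R<\rho+\varepsilon$ and $(e,-e)\in U$. On $K$ we have
$|\ip{\cdot}{e}|\leq\rho R<\|e\|^2$. Hence $e$ has a neighbourhood $V$ such
that, for all $z,z'\in V$,
\[
\|z-x\|<\varepsilon,\qquad\|z\|<2R,\qquad(z,-z)\in U,
\]
and
\begin{equation}\label{eq:slab}
\ip{z'}{z}>0,\qquad\max_{w\in K}|\ip wz|<\|z\|^2.
\end{equation}

Take $A$ and $f$ from Lemma~\ref{lem:digits}, put $t=n^{-2}2^{-n}$, and
define
\[
z_p=\Bigl(tp,\ \sqrt{R^2+t^2f(p)-t^2\|p\|^2}\Bigr),\qquad p\in A.
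\]
Since $t\|p\|\leq\sqrt d/n$ and $0\leq t^2f(p)\leq n^{-4}$, all these points
are well defined and lie in $V$ when $n$ is large. The body
$K'=\conv(K\cup\{\pm z_p:p\in A\})$ is then within distance $\varepsilon$ of
$K$, and $S=\{(z_p,-z_p):p\in A\}$ is contained in $U$.

We have $\|z_p\|^2=R^2+t^2f(p)$. So, for $q\neq p$,
\[
\|z_q\|^2-\|z_p\|^2=t^2\bigl(f(q)-f(p)\bigr)<t^2\|q-p\|^2\leq\|z_q-z_p\|^2.
\]
Expanding the last square gives $\ip{z_q}{z_p}<\|z_p\|^2$. In view of
\eqref{eq:slab}, the open slab $|\ip{\cdot}{z_p}|<\|z_p\|^2$ contains $K$ and
all the points $\pm z_q$ with $q\neq p$. Thus $(z_p,-z_p)$ is a sharp double
normal of $K'$.

The $2^{dn}$ points $z_p$ are at least $t$ apart. If $f(p)\neq f(q)$, the
corresponding lengths differ by
\[
2\bigl|\|z_p\|-\|z_q\|\bigr|
=\frac{2t^2|f(p)-f(q)|}{\|z_p\|+\|z_q\|}>\frac{t^2}{2R}.
\]
Therefore $P_{t/2}(\pi(S))=2^{dn}$ and $P_{t^2/(2R)}(\ell(S))=2^{kn}$. Take
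$\delta=t/2$ if $\varphi=\pi$, and $\delta=t^2/(2R)$ if $\varphi=\ell$. As
$n\to\infty$ we have $\ln(1/t)\sim n\ln2$, so $\delta\to0$ and
$\ln P_\delta(\varphi(S))/\ln(1/\delta)\to\sigma$. Any sufficiently large $n$
will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We claim that, for most $K$ and both choices of $(\varphi,\sigma)$,
\begin{equation}\label{eq:local}
\begin{gathered}
\M(K)\cap U\neq\emptyset\quad\text{and}\quad
\udim\varphi(\M(K)\cap U)\geq\sigma\\
\text{for every open set $U\subset\E^2$ meeting $\N(K)$.}
\end{gathered}
\end{equation}
For $U$ in a countable base of $\E^2$, rational $s\in(0,\sigma)$ and an
integer $m\geq1$, let $\mathcal A_{U,s,m}$ be the set of bodies $K$ such that
$\N(K)$ meets $U$ and
\[
P_\delta\bigl(\varphi(\M(K)\cap U)\bigr)\leq\delta^{-s}
\quad\text{for all }\delta\in(0,1/m),
\]
where $P_\delta(\emptyset)=0$. Every body violating \eqref{eq:local} lies in
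one of these countably many sets.

Given $K\in\mathcal A_{U,s,m}$ and $0<\varepsilon<1/m$, take $K'$, $S$ and
$\delta$ from Lemma~\ref{lem:insert}. The inequality
$P_\delta(\varphi(S))>\delta^{-s}$ survives small displacements of the
elements of $S$. By Lemma~\ref{lem:stable}, a neighbourhood of $K'$ is
therefore disjoint from $\mathcal A_{U,s,m}$. Since $K'$ can be taken
arbitrarily close to $K$, the set $\mathcal A_{U,s,m}$ is nowhere dense, and
the claim follows.

The non-empty relatively open subsets of $\N(K)$, $\F(K)$ and $\Le(K)$ have
the form $\N(K)\cap U$, $\pi(\N(K)\cap U)$ and $\ell(\N(K)\cap U)$, with $U$
as in \eqref{eq:local}. As $\pi$ is Lipschitz, \eqref{eq:local} and
Lemma~\ref{lem:upper} show that their upper box-counting dimensions are $d$,
$d$ and $k/2$.

Finally, if one of the three compact sets is written as a countable union
$\bigcup_iA_i$, then by Baire's theorem the closure of some $A_i$ contains a
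non-empty relatively open subset. So the packing dimensions have the same
values.
\end{proof}

\begin{rem}
In \cite[Remark 4]{RRVZ} it is conjectured that $\dim_P\Le(K)\leq3/4$ for
every convex body in $\R^3$. By Theorem~\ref{thm:packing}, most bodies are
counterexamples. The equality $\dim_P\N(K)=d$ settles the question about
$\N(K)$ raised in \cite[Remark 3]{RRVZ}.
\end{rem}

\section{Cantor sets}\label{sec:cantor}

The following consequence of Theorems~\ref{thm:lower} and~\ref{thm:packing}
completes the proof of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:cantor}
For most $K\in\K$, each of $\N(K)$, $\F(K)$ and $\Le(K)$ is a Cantor set.
\end{thm}

\begin{proof}
These sets are non-empty and compact by Lemma~\ref{lem:usc}. By
Theorem~\ref{thm:packing} they have no isolated points, since such a point
would be a relatively open subset of dimension $0$. A connected set with more
than one point is mapped onto a non-degenerate interval by the distance from
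one of its points, and so has lower box-counting dimension at least $1$. By
Theorem~\ref{thm:lower}, the three sets are thus totally disconnected. It
remains to apply Brouwer's theorem: every non-empty, compact, totally
disconnected metric space without isolated points is homeomorphic to the
Cantor set.
\end{proof}

We also recover \cite[Propositions 2 and 3]{RRVZ}.

\begin{cor}
For most $K\in\K$, the maximizing double normals form a countable dense
subset of $\N(K)$.
\end{cor}

\begin{proof}
Density is part of \eqref{eq:local}. Each element of $\ell(\M(K))$ is the
maximum of $\ell$ on some member of a fixed countable base of
$\partial K\times\partial K$. So $\ell(\M(K))$ is countable, and by
Theorem~\ref{thm:lower} so is $\M(K)$.
\end{proof}

\end{document}
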